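# Nonintersecting bridges between Bessel walls and the extended hard-edge tacnode kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonintersecting diffusion bridges on an interval whose endpoints are Bessel walls of arbitrary indices greater than $-1$. Where the paths reach the far wall, their multi-time kernel converges to the hard-edge Pearcey kernel or to an extended hard-edge tacnode kernel. We construct the latter for every index from the $2\times2$ Lax pair of the inhomogeneous Painlevé II equation. The indices $\mp1/2$ give the theorem of Liechty and Wang for reflecting and absorbing walls. The limiting processes do not change when a continuous potential is added. We also prove that the new kernel is the multi-time limit of Delvaux's nonintersecting Bessel bridges for every index. This settles two conjectures of Liechty and Wang.

## 1. Introduction

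Fix $\alpha,\beta>-1$ and consider on $(0,\pi)$ the operator
$$H=-\frac{d^2}{dx^2}+\frac{\beta^2-1/4}{4\sin^2(x/2)}+\frac{\alpha^2-1/4}{4\cos^2(x/2)},$$
with boundary behavior $x^{\beta+1/2}$ at $0$ and $(\pi-x)^{\alpha+1/2}$ at $\pi$. Let $p_t(x,y)$ be the kernel of $e^{-tH/2n}$. Its ground state transform, which has the same bridges, is the Jacobi diffusion with generator
$$\frac1{2n}\Big[\partial_x^2+\Big((\beta+\tfrac12)\cot\frac x2-(\alpha+\tfrac12)\tan\frac x2\Big)\partial_x\Big].$$
Near $0$ and $\pi$ it behaves like a Bessel process of index $\beta$ and $\alpha$ respectively. For $\alpha=\beta=-1/2$ (resp. $1/2$), $p_t$ describes Brownian motion between reflecting (resp. absorbing) walls.

Our model consists of $n$ such paths $X_1<\dots<X_n$ on the time interval $[0,T]$, conditioned not to intersect, in the limit where all starting and ending points tend to $0$. It is determinantal, with an extended kernel
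$$K_{s,t}(x,y)=\widetilde K_{s,t}(x,y)-1_{s<t}\,p_{t-s}(x,y).$$
For $T=T_c:=\pi^2/2$ the hull of the paths touches the wall $\pi$ at time $T/2$. For $T>T_c$ it reaches the wall at a time $t^c<T/2$. Liechty and Wang [LW, Theorem 1.1] found the local limits at these points for $\alpha=\beta=\mp1/2$ by folding their model on the circle [LW1]. Other walls have no reflection principle, and we analyze them directly.

### 1.1 Limiting correlation kernels

#### 1.1.1 The extended hard-edge Pearcey and tacnode kernels

Put $\nu=\alpha+1/2$ and $\mathcal J(\xi,w)=\sqrt\xi\,w^{-\alpha/2}J_\alpha(\xi\sqrt w)$, which is entire in $w$. The symmetric Bessel transition kernel is
$$\varphi_t(\xi,\eta)=\frac{\sqrt{\xi\eta}}t e^{-\frac{\xi^2+\eta^2}{2t}}I_\alpha\Big(\frac{\xi\eta}t\Big)=\frac12\int_0^\infty e^{-tw/2}\mathcal J(\xi,w)\mathcal J(\eta,w)w^\alpha dw.\tag{1.1}$$
Both limiting kernels have the form $K_{s,t}=\widetilde K_{s,t}-1_{s<t}\varphi_{t-s}$. The hard-edge Pearcey kernel of [DV], after a change of variables, is given by
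$$\widetilde K^{\mathrm P,\alpha}_{s,t}(\xi,\eta)=\frac1{4\pi i}\int_0^\infty dv\int_{-1-i\infty}^{-1+i\infty}dw\;\frac{e^{w^2/4-tw/2}}{e^{v^2/4-sv/2}}\,\frac{v^\alpha\mathcal J(\xi,v)\mathcal J(\eta,w)}{v-w}.\tag{1.2}$$

For the tacnode kernel we use the following result of Claeys, Kuijlaars and Vanlessen [CKV, Theorem 1.1 and Section 2], classical for $\nu=0$. Let $\sigma\in\mathbb R$ and $\theta=\frac43\zeta^3+\sigma\zeta$, and let $\sigma_1,\sigma_3$ be the Pauli matrices. There is a unique matrix $\Psi(\zeta;\sigma)$ with these properties.

- It is analytic off the outward oriented rays $\arg\zeta=\frac\pi6,\frac{5\pi}6,-\frac{5\pi}6,-\frac\pi6$. On these rays $\Psi_-^{-1}\Psi_+$ equals, respectively,
$$\begin{pmatrix}1&0\\e^{-\pi i\nu}&1\end{pmatrix},\quad\begin{pmatrix}1&0\\-e^{\pi i\nu}&1\end{pmatrix},\quad\begin{pmatrix}1&e^{-\pi i\nu}\\0&1\end{pmatrix},\quad\begin{pmatrix}1&-e^{\pi i\nu}\\0&1\end{pmatrix}.$$
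- At infinity, $\Psi=(I+O(1/\zeta))e^{-i\theta\sigma_3}$.
- At $0$, $\Psi=O(|\zeta|^{-|\nu|})$. The first column in the upper sector and the second column in the lower sector are $O(|\zeta|^\nu)$.

Moreover
$$\partial_\sigma\Psi=\begin{pmatrix}-i\zeta&q\\q&i\zeta\end{pmatrix}\Psi,\tag{1.3}$$
where $q$ is the Hastings–McLeod solution of $q''=\sigma q+2q^3-\nu$. It has no real poles and tends to $0$ at $+\infty$.

The second column of $\Psi$ is analytic for $\Im\zeta>0$. For $w=\zeta^2$ with $\Im\zeta>0$, set
$$\mathbf F(w)=\binom{F_1}{F_2}=\frac{(-i\zeta)^{\nu-1}}{\sqrt2}\binom{\Psi_{12}+\Psi_{22}}{i\zeta(\Psi_{12}-\Psi_{22})}.$$
Let $\Sigma_c$ be the image under $\zeta\mapsto\zeta^2$ of the two half-lines leaving $ic$ at angles $\pi/6$ and $5\pi/6$, oriented counterclockwise around $[0,\infty)$. Define
$$\widetilde K^{\mathrm{tac},\alpha}_{s,t}(\xi,\eta;\sigma)=-\frac1{4\pi}\int_{\Sigma_c}dv\int_{\Sigma_{c+1}}dw\,\frac{\det(\mathbf F(v),\mathbf F(w))}{v-w}\,e^{\frac{sv-tw}2}\mathcal J(\xi,v)\mathcal J(\eta,w).\tag{1.4}$$
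The value does not depend on $c>0$.

#### 1.1.2 Main results

We say that *$K$ converges to $K^\infty$ at time $t_0$ on the scale $\epsilon$* if
$$\epsilon\,\widetilde K_{t_0+n\epsilon^2s,\;t_0+n\epsilon^2t}(x,y)=\widetilde K^\infty_{s,t}(\xi,\eta)+o(1)(\xi\eta)^\nu,$$
where $x,y$ lie at distances $\epsilon\xi,\epsilon\eta$ from the wall. This is required uniformly for bounded real $s,t$ and bounded $\xi,\eta>0$. The transition term must converge to $\varphi_{t-s}$ in the same way when $t-s$ stays away from $0$. Since $2\nu>-1$, Hadamard's inequality then gives convergence in law of the rescaled point processes on $[0,\infty)$, jointly at finitely many times.

**Theorem 1.1.** *Let $\alpha,\beta>-1$. At the wall $\pi$ the following hold as $n\to\infty$.*

*(a) Fix $T>T_c$, and let $t^c,\gamma$ be as in (A.2). Then $K$ converges to $K^{\mathrm P,\alpha}$ at time $t^c$ on the scale $\epsilon=\gamma^{1/4}n^{-3/4}$.*

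*(b) Let $\sigma_n\to\sigma\in\mathbb R$ and*
$$T=\frac{\pi^2}2\big(1-2^{-2/3}\sigma_n(2n)^{-2/3}\big),\qquad\epsilon=2^{-7/3}\pi n^{-2/3}.\tag{1.5}$$
*Then $K$ converges to $K^{\mathrm{tac},\alpha}(\,\cdot\,;\sigma)$ at time $T/2$ on the scale $\epsilon$.*

### 1.2 Hard-edge tacnode process and relation to Bessel bridges

The hard-edge tacnode process originates in nonintersecting Bessel bridges on the half-line. Delvaux [D] found their one-time limiting kernel for all $\alpha>-1$, in terms of a $4\times4$ Riemann–Hilbert problem. Its gap probabilities are studied in [LYZ], and the related Toeplitz determinant in [CXZ]. Multi-time kernels were found for integer $\alpha\ge0$ by Delvaux and Vető [DV], and for Brownian walls in [LW] and [FV]. To our knowledge no other index has been treated.

**Theorem 1.2.** *Let $\alpha>-1$ and assume (1.5). Consider $2n$ or $2n+1$ nonintersecting paths on $(0,\infty)$ with transition kernel $\varphi_{t/n}$, all starting and ending at $\pi$ at times $0$ and $T$. At the wall $0$, their kernel converges to $K^{\mathrm{tac},\alpha}(\,\cdot\,;\sigma)$ at time $T/2$ on the scale $\epsilon$.*

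Unequal endpoints reduce to this case by projective invariance [PY]. If $X$ is a Bessel bridge from $x_0$ to $x_1$ on $[0,1]$ and $l(t)=c(1-t)+t/c$, then $l(t)X\big(t/(c\,l(t))\big)$ is a Bessel bridge from $cx_0$ to $x_1/c$.

The scaling (1.5) is that of [LW]. Hence $K^{\mathrm{tac},\mp1/2}$ are the even and odd tacnode kernels. Theorems 1.1 and 1.2 thus prove the multi-time convergence conjectured after Proposition 1.3 of [LW].

Let $K^{\mathrm D}(x,y;\mathsf s,\tau)$ be Delvaux's kernel for the unsquared Bessel paths, denoted $K^{\mathrm{tac},(\alpha)}$ in [LW, Section 6].

**Theorem 1.3.** *Let $\alpha>-1$ and $\mathcal F(\xi,s;\sigma)=\frac1{2\sqrt\pi\,i}\int_{\Sigma_c}F_1(w)e^{sw/2}\mathcal J(\xi,w)\,dw$. Then*
$$\widetilde K^{\mathrm{tac},\alpha}_{s,t}(\xi,\eta;\sigma)=\int_\sigma^\infty\mathcal F(\xi,s;\sigma')\mathcal F(\eta,-t;\sigma')\,d\sigma'.\tag{1.6}$$
*With $t=2^{7/3}\tau$ and $\sigma=2^{2/3}(2\mathsf s-\tau^2)$,*
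$$K^{\mathrm D}(x,y;\mathsf s,\tau)=2^{2/3}\widetilde K^{\mathrm{tac},\alpha}_{t,t}(2^{2/3}x,2^{2/3}y;\sigma).\tag{1.7}$$
*In particular $K^{\mathrm D}\to0$ as $\mathsf s\to+\infty$.*

The last assertion is Conjecture 6.2 of [LW]. That conjecture, and a $2\times2$ formula for $K^{\mathrm D}$, were proved there for half-integer $\alpha$. A reduction to the $2\times2$ Lax pair for general $\alpha$ was suggested in [LW2]. The prefactor in (1.7) and the ratio $t/\tau$ agree with the computation in [LW, Section 6]; each differs by a factor $2$ from the statement of [LW, Proposition 1.3].

### 1.3 Universality

The hard-edge Pearcey process with general $\alpha$ is known to arise from Bessel paths and from growth models [DV, CeK, Ku]. In our setting both limits are insensitive to a continuous change of the potential.

**Theorem 1.4.** *Let $W$ be real and continuous on $[0,\pi]$, and let $T$ stay bounded. The total variation distance between the laws of the $n$ nonintersecting bridges for $H+W$ and for $H$ tends to $0$. Consequently the limiting point processes of Theorem 1.1 occur for $H+W$, with the same constants.*

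### 1.4 Plan of the rest of the paper

Section 2 expresses $K$ through discrete orthogonal polynomials, following the scheme of [LW1, LW]. Section 3 gives their asymptotics by the Deift–Zhou method. The removal of poles there follows [BKMM, BL], and the purely Gaussian weight was treated in [L, LW1]. Sections 4 to 7 prove Theorems 1.1 to 1.4 in turn. Appendix A contains the supercritical equilibrium measure and the constants.

## 2. Orthogonal polynomial formula for the kernel

Let $\rho=(\alpha+\beta+1)/2$, write $\lambda=z^2$, and put
$$\chi(x,\lambda)=\frac{(2\cos\frac x2)^{\alpha+1/2}(\sin\frac x2)^{\beta+1/2}}{2^\alpha\Gamma(\alpha+1)}\,{}_2F_1\Big(\rho+z,\rho-z;\alpha+1;\cos^2\frac x2\Big),\qquad\Delta(\lambda)=\frac1{\Gamma(\rho+z)\Gamma(\rho-z)}.$$
The eigenvalues of $H$ are the zeros $\lambda_k=z_k^2$, $z_k=k+\rho$, of $\Delta$, and the eigenfunctions are $\chi(\cdot,\lambda_k)$. The norm formula for Jacobi polynomials gives $m_k:=\|\chi(\cdot,\lambda_k)\|^{-2}=m(z_k)$, where
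$$m(z)=z\,\frac{\Gamma(z+\rho)\,\Gamma(z+1+\alpha-\rho)}{\Gamma(z+1-\rho)\,\Gamma(z+\rho-\alpha)}=z^{2\nu}\big(1+O(z^{-2})\big).\tag{2.1}$$
The case $k=\rho=0$ is understood by continuity in the parameters.

Taking limits term by term in the hypergeometric series, and comparing it with the square of a binomial series, we get
$$\epsilon^{-\nu}\chi(\pi-\epsilon\xi,w/\epsilon^2)=\mathcal J(\xi,w)+o(1)\xi^\nu,\qquad|\chi(\pi-x,z^2)|\le Cx^\nu e^{Cx|z|}\quad(0<x\le1).\tag{2.2}$$
The first relation is uniform for bounded $\xi,w$. By (2.1) and (2.2), the rescaled eigenfunction expansion of $p_t$ is a dominated Riemann sum for (1.1). This proves the convergence of the transition term in Theorem 1.1.

Let $\mathsf p_j$ be the monic orthogonal polynomials, with squared norms $h_j$, for the weights
$$\mathsf w_k=\frac{e^{-T\lambda_k/2n}}{m_k\Delta'(\lambda_k)^2}\quad\text{at the nodes }\lambda_k.$$
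Define
$$\mathbf p=\binom{\mathsf p_n}{\mathsf p_{n-1}/h_{n-1}},\qquad\mathbf c(\lambda)=\sum_k\frac{\mathsf w_k\mathbf p(\lambda_k)}{\lambda-\lambda_k},\qquad Z=(\mathbf f,\mathbf h)=(\mathbf p,\mathbf c)\Big(\frac{e^{-T\lambda/4n}}{\Delta}\Big)^{\sigma_3}.$$
As usual, $\det Z=1$ and $(\mathbf p,\mathbf c)=(I+O(1/\lambda))\lambda^{n\sigma_3}$ at infinity, away from the nodes. The column $\mathbf h$ is entire, and
$$\operatorname{Res}_{\lambda=\lambda_k}\mathbf f=m_k\mathbf h(\lambda_k).\tag{2.3}$$

**Proposition 2.1.** *For $x,y\in[\pi-1,\pi)$,*
$$\widetilde K_{s,t}(x,y)=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{\det(\mathbf f(\lambda),\mathbf f(\mu))}{\lambda-\mu}\,e^{\frac{(s-T/2)\lambda-(t-T/2)\mu}{2n}}\chi(x,\lambda)\chi(y,\mu)\,d\lambda\,d\mu,\tag{2.4}$$
*where the contours are $\epsilon^{-2}\Sigma_2$ and $\epsilon^{-2}\Sigma_3$.*

*Proof.* We have $\Delta'(\lambda_k)=(-1)^{k+1}k!/(2z_k\Gamma(k+2\rho))$. The reflection symmetry of Jacobi polynomials then gives
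$$m_k\chi(x,\lambda_k)=\frac{C\,(\sin\frac x2)^{\beta+1/2}(\cos\frac x2)^{\alpha+1/2}}{\Delta'(\lambda_k)}\,{}_2F_1\Big(\rho+z_k,\rho-z_k;\beta+1;\sin^2\frac x2\Big),$$
with $C\ne0$ independent of $k$. The $j$th coefficient of this series is a polynomial of exact degree $j$ in $\lambda_k$. So in the confluent limit the first and last Karlin–McGregor determinants are built from
$$S_j(x,t)=\sum_k\frac{\mathsf p_j(\lambda_k)}{\Delta'(\lambda_k)}e^{-t\lambda_k/2n}\chi(x,\lambda_k),\qquad 0\le j<n.$$
These satisfy $\int S_i(x,t)S_j(x,T-t)\,dx=h_j\delta_{ij}$. The Eynard–Mehta theorem [EM] gives
$$\widetilde K_{s,t}(x,y)=\sum_{j<n}h_j^{-1}S_j(x,T-s)S_j(y,t).$$
Now apply the Christoffel–Darboux formula and the residue theorem. The latter is justified by (2.2) and the Gaussian factors. ∎

Formula (2.4) is unchanged when $Z$ is multiplied on the left by a constant matrix of determinant $1$. We use this freedom below.

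## 3. Riemann–Hilbert analysis

Write $z=nu$ with $\Im z\ge0$, and put $\zeta=\epsilon z$, $w=\zeta^2$. We describe regions and multipliers for $\Im\lambda>0$, that is, for $z$ in the first quadrant. For $\Im\lambda<0$ they are defined by Schwarz reflection. The letters $c,C$ denote positive constants.

### 3.1 The phase functions

In the supercritical case (a), let $0<a<b$ and $\varrho$ be as in Appendix A. In the critical case (b), let $a=0$, $b=\sqrt{8/T}$ and $\varrho(u)=\frac T{2\pi}\sqrt{b^2-u^2}$. In both cases $\int_0^b\varrho=1$. Put
$$\phi(u)=\int_0^b\log(r^2-u^2)\varrho(r)\,dr-\frac{Tu^2}4-\ell,\qquad\psi=\phi+i\pi u.$$
For a suitable real $\ell$, the function $\Re\phi$ is positive on $[0,a)$, zero on $[a,b]$ and negative on $(b,\infty)$. It also increases strictly with $\Im u$. Hence
$$\Re\phi>0\qquad\text{for }0\le\Re u\le b,\ u\notin[a,b].\tag{3.1}$$
Near $b$ we have $\phi+i\pi\sim-c(u-b)^{3/2}$.

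In case (a), $\psi$ is analytic in $u^2$ off $[a^2,\infty)$, and $\psi\sim c(a-u)^{3/2}$ near $a$. The upward derivative of $\Re\psi$ on $(a,b]$ is $-\pi(1-\varrho)<0$, and $\psi\sim-Tu^2/4$ at infinity. So for a small $\vartheta\le\pi/12$,
$$\Re\psi<0\qquad\text{for }\Re u\ge a,\ \arg u\le\vartheta,\ u\notin[a,b].\tag{3.2}$$

In case (b), take $\vartheta=\pi/12$. Here
$$\psi=i(\pi-\sqrt{2T})u+i\sqrt{2T}\int_0^u\frac{r^2/b^2}{1+\sqrt{1-r^2/b^2}}\,dr.$$
By (1.5), $n\psi\to i\theta$ uniformly for bounded $\zeta$. Along a ray of argument $\vartheta'$, the differential under the integral has argument in $[3\vartheta',2\vartheta'+\pi/2]$. Therefore
$$n\Re\psi\le C|\zeta|-c\min(|\zeta|^3,n^{1/3}|\zeta|^2)\qquad\text{for }\vartheta\le\arg u\le\pi/5.\tag{3.3}$$
Also $\Re\phi\ge c|u|$ for $\arg u=\vartheta$, $\Re u\le b$, by (3.1) and $\phi\sim-i\sqrt{2T}u$ at $0$.

### 3.2 Removal of the poles

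Let
$$\omega=e^{i\pi(z-\rho)},\qquad M=\frac{\pi i\,m(z)}z,\qquad Q=\frac{M\omega^2}{1-\omega^2},\qquad G=\sum_{|z_k|<2r_n}\frac{m_k}{\lambda-\lambda_k}.$$
In case (a) take $r_n=\delta n$, with $\delta$ so small that $\Re\psi>\psi(0)/2$ for $|u|\le2\delta$. In case (b) take $r_n=1/\epsilon$. By (2.3), the vectors
$$\mathbf f^+=\mathbf f+Q\mathbf h,\qquad\mathbf f^-=\mathbf f^++M\mathbf h$$
are analytic for large $\Re z$. They are Schwarz reflections of each other.

Let $\Omega_0=\{|z|<r_n\}$. The lines $\Re u=a$ and $\Re u=b$ cut the rest of the sector $\arg z<\vartheta$ into $\Omega_s,\Omega_b,\Omega_v$, from left to right. In case (b), $\Omega_s$ is empty. Define
$$S=\begin{cases}(\mathbf f-G\mathbf h,\ \mathbf h)&\text{in }\Omega_0,\\(\mathbf f^+,\ \mathbf h)&\text{in }\Omega_s,\\(\mathbf f^+,\ \mathbf f^-/M)&\text{in }\Omega_b,\\(\mathbf f^+-\omega^2\mathbf f^-,\ \mathbf f^-/M)&\text{in }\Omega_v,\\Z&\text{elsewhere.}\end{cases}$$
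Then $S$ has no poles and $\det S=1$. Its branches are related by
$$S_s=Z\begin{pmatrix}1&0\\Q&1\end{pmatrix},\quad S_b=S_s\begin{pmatrix}1&M^{-1}\\0&1\end{pmatrix},\quad S_v=S_b\begin{pmatrix}1&0\\-M\omega^2&1\end{pmatrix}=Z\begin{pmatrix}1-\omega^2&M^{-1}\\0&(1-\omega^2)^{-1}\end{pmatrix}.\tag{3.4}$$
On the real axis, the jumps $S_-^{-1}S_+$ along $\Omega_s,\Omega_b,\Omega_v$ are
$$\begin{pmatrix}1&0\\-M&1\end{pmatrix},\qquad\begin{pmatrix}0&M^{-1}\\-M&0\end{pmatrix},\qquad\begin{pmatrix}-\omega^2&M^{-1}\\0&-\omega^{-2}\end{pmatrix}.\tag{3.5}$$

The jump on $\partial\Omega_0$ involves $G$ outside the sector and $G+Q$ inside it. Let
$$\widehat G(w)=\frac1\pi\int_0^2\frac{x^{2\nu}\,dx}{w-x^2},\qquad\text{so that }\widehat G_+-\widehat G_-=-iw^\alpha\text{ on }(0,4).$$

**Lemma 3.1.** *Put $z=r_nx$. Then $\pi^{-1}r_n^{-2\alpha}G\to\widehat G(x^2)$ locally uniformly for $\Im x>0$. On $|x-1|\le1/3$, the function $\pi^{-1}r_n^{-2\alpha}(G+Q)$ converges uniformly to the continuation of $\widehat G(x^2)$ from above.*

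*Proof.* The first claim is convergence of Riemann sums, by (2.1) and $2\nu>-1$. The function $G+Q$ is analytic in $|x-1|<3/4$. Choose circles about $1$, with radii tending to $1/2$, that stay at distance $c/r_n$ from the nodes. On them,
$$r_n^{-2\alpha}|G+Q|\le C\big(1+\big|\log|\Im x|\big|\big).$$
Further, $\pi^{-1}r_n^{-2\alpha}Q$ tends to $0$ above the axis and to $-ix^{2\alpha}$ below it. Cauchy's formula and dominated convergence give the second claim. ∎

### 3.3 The outer parametrix and the supercritical case

Let $A=\sqrt{a^2-u^2}$ and $B=\sqrt{b^2-u^2}$, both positive for $u^2<0$. Put
$$U=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad\Theta_\beta=\Big(\frac{\kappa A}B\Big)^{-\sigma_3/2}U\Big(\frac{A+B}{\sqrt{b^2-a^2}}\Big)^{\beta\sigma_3},\qquad D=\sqrt\pi\,n^\alpha\Big(\frac{bA+aB}{\sqrt{b^2-a^2}}\Big)^\alpha,$$
where $\kappa=1$ in case (a) and $\kappa=n\epsilon b$ in case (b). The outer parametrix is
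$$P=\Theta_\beta\,(De^{n\psi})^{\sigma_3}.$$
On $(a,b)$ we have $|A+B|^2=b^2-a^2$ and $|D|^2=\pi z^{2\alpha}$. So $P$ has the second jump in (3.5), with $M$ replaced by $\pi iz^{2\alpha}=M(1+O(z^{-2}))$. On $(b,\infty)$ its jump is $(e^{2\pi iz-\pi i(\alpha+\beta)})^{\sigma_3}=(-\omega^2)^{\sigma_3}$.

Near $b$, and near $a$ in case (a), the jumps of $S$ become those of the Airy model problem after right multiplication by $M^{-\sigma_3/2}$. Near $b$ one also multiplies by $(\pm\omega)^{\mp\sigma_3}$ for $\pm\Im\lambda>0$. In small fixed discs about these points we redefine $P$ to be the standard Airy parametrix [DKMVZ]. It has the jumps of $S$, matches the outer parametrix to relative order $1/n$, and equals $O(n^C)e^{n\psi\sigma_3}$.

In the first quadrant, the formulas of Euler and Stirling give
$$(1-\omega^2)/\Delta=2\pi(-iz)^{\alpha+\beta}e^{i\pi z}\big(1+O(z^{-2})\big).$$
Hence $R:=SP^{-1}=R(\infty)+O(1/\lambda)$ at infinity. In $\Omega_v$ this follows from the last formula in (3.4) away from the nodes, and from the maximum principle near them. Since $\det R=1$, we may normalize $R(\infty)=I$.

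**Proposition 3.2.** *In case (a), let $u_j=|z_j|/n$, and let $\mu=n^2u^2$ lie on the line $\Re\mu=-\epsilon^{-2}$. Then*
$$|\mathbf f(\mu)|\le(n+|\mu|)^Ce^{n\Re\psi(u)},\qquad|\mathbf h(\lambda_j)|\le(n+j)^Ce^{-n|\Re\psi(u_j)|}.$$
*If $|u|,u_j\le\delta/2$, then*
$$\det(\mathbf f(\mu),\mathbf h(\lambda_j))=e^{n\psi(u)-n\psi(u_j)}\big(1+O(|u|^2+u_j^2+e^{-cn})\big).$$

*Proof.* Conjugation by $e^{n\psi\sigma_3}$ multiplies upper right entries by $e^{2n\psi}$ and lower left entries by $e^{-2n\psi}$. Note that $|\omega^2e^{-2n\psi}|=e^{-2n\Re\phi}$. The jump of $R$ is $I+O(1/n)$ on $(a,b)$ and on the Airy circles. By (3.1), (3.2) and Lemma 3.1, it is exponentially close to $I$ elsewhere, with exponential decay at infinity. The contour is fixed in the $u^2$-plane and the jumps are analytic. So $R=I+O(1/n)$ uniformly [DKMVZ].

In $\Omega_0$ the term $G\mathbf h$ is exponentially negligible on the given line, and the bound on $\mathbf f$ follows. In $\Omega_0$ and $\Omega_s$, the vector $\mathbf h$ is the second column of $S$. In $\Omega_b$ it equals $(\mathbf f^--\mathbf f^+)/M$. At the nodes in $\Omega_v$ we have $\omega^2=1$, so the first column of $S$ is $-M\mathbf h$. This proves the bound on $\mathbf h$.

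Finally, $S\,(n^\alpha e^{n\psi})^{-\sigma_3}$ is analytic in $u^2$ for $|u|<\delta$, is uniformly bounded there, and has determinant $1$. Cauchy's estimate gives the last claim. ∎

### 3.4 The Painlevé parametrix and the critical case

We use the quadratic reduction of $\Psi$, which also appears in [CK]. Let $y=-i\zeta$, and let $\Psi^{\rm up}$ be the continuation of $\Psi$ from the upper sector to $\Im\zeta>0$. Set
$$\widehat Z=(\mathbf F,\mathbf H)=y^{-\sigma_3/2}\,U\,(\Psi^{\rm up})^{-\mathsf T}\,y^{\alpha\sigma_3}.$$
Its first column is the vector $\mathbf F$ of Section 1. Define
$$\widehat S=\begin{cases}(\mathbf F-\widehat G\mathbf H,\ \mathbf H)&\text{for }|\zeta|<1,\\ \big(\mathbf F,\ \mathbf H+\mathbf F/(i\zeta^{2\alpha})\big)&\text{for }|\zeta|>1,\ \arg\zeta<\vartheta,\\ \widehat Z&\text{elsewhere.}\end{cases}\tag{3.6}$$

**Lemma 3.3.** *The vector $\mathbf H$ is entire in $w$. On $(0,\infty)$ we have $\mathbf F_+-\mathbf F_-=-iw^\alpha\mathbf H$, and $\mathbf F-\widehat G\mathbf H$ is analytic for $|w|<4$. For a constant $C_0$ of determinant $1$,*
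$$\widehat S=\big(C_0+O(1/w)\big)\,y^{-\sigma_3/2}U(y^\alpha e^{i\theta})^{\sigma_3},\qquad w\to\infty.\tag{3.7}$$

*Proof.* By uniqueness, $\Psi(-\zeta)=\sigma_1\Psi(\zeta)\sigma_1$. Let $\Phi_1,\Phi_2$ be the columns of $\Psi$ for $\zeta>0$. The matrix
$$L=\frac1{\sqrt2}\begin{pmatrix}-1&-1\\y&-y\end{pmatrix}$$
satisfies $L(-\zeta)\sigma_1=L(\zeta)$. For $\zeta>0$, the symmetry and the jumps of $\Psi$ give
$$\mathbf F_+=-i\zeta^{\nu-1}e^{-\frac{\pi i\nu}2}L\Phi_2,\qquad\mathbf F_-=i\zeta^{\nu-1}e^{\frac{\pi i\nu}2}L\Phi_1,\qquad\mathbf H_\pm=\zeta^{-\nu}L\big(e^{\frac{\pi i\nu}2}\Phi_1+e^{-\frac{\pi i\nu}2}\Phi_2\big).$$
This proves the jump relations.

At $0$, the vector $\mathbf H$ has at most a pole and is bounded in the upper sector, so it is analytic. Also $\mathbf F=O(|\zeta|^{\nu-|\nu|-1})=o(1/w)$ and $\widehat G=o(1/w)$. So the singularity of $\mathbf F-\widehat G\mathbf H$ is removable.

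Expand $\Psi^{-\mathsf T}e^{-i\theta\sigma_3}$ in powers of $1/\zeta$ and conjugate by $U$. Since $U\sigma_1U^{-1}=-\sigma_3$, the symmetry makes the odd coefficients off-diagonal and the even ones diagonal. Conjugating further by $y^{-\sigma_3/2}$ therefore gives $C_0+O(1/w)$. Moving the jump from $\arg\zeta=\pi/6$ to $\arg\zeta=\vartheta$ adds only exponentially small terms. This proves (3.7). ∎

**Proposition 3.4.** *In case (b), for $w\in\Sigma_2\cup\Sigma_3$,*
$$\pi^{-1/2}\epsilon^\alpha\,\mathbf f(w/\epsilon^2)\to C_0^{-1}\mathbf F(w)\ \text{ locally uniformly},\qquad\epsilon^\alpha|\mathbf f(w/\epsilon^2)|\le C|\zeta|^Ce^{n\Re\psi}.$$

*Proof.* In the disc $|\zeta|<\Lambda$, redefine $P=C_0^{-1}\widehat S\,(\sqrt\pi\,\epsilon^{-\alpha})^{\sigma_3}$. We estimate the jump $J$ of $R=SP^{-1}$ in the $w$-plane.

First fix $\Lambda$. Inside the disc $J\to I$ uniformly. This follows from (2.1), Lemmas 3.1 and 3.3, and the bound $|\omega|\le e^{-c/\epsilon}$ on the ray. On the boundary circle we have $D=\sqrt\pi\epsilon^{-\alpha}y^\alpha$, $\Theta_\beta\to y^{-\sigma_3/2}U$ and $n\psi\to i\theta$. By (3.7), $J-I$ tends there to a function of size $O(\Lambda^{-2})$, whose $L^2$ norm is $O(\Lambda^{-1})$. So if $\Lambda=\Lambda_n\to\infty$ slowly enough, then $J-I\to0$ in $L^2\cap L^\infty$ on the closed disc.

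Outside the disc, conjugation by $\Theta_\beta$ costs a factor $O(|\zeta|)$ for bounded $u$, and a fixed power of $|\zeta|$ in general. Thus $J-I$ is

- $O(|\zeta||z|^{-2})=O(\epsilon^2/|\zeta|)$ on $(0,b)$;
- $O(n^{-2/3})$ on the Airy circle, whose length is $O(n^{2/3})$;
- $O(e^{-c|\zeta|})$ on the remaining contours, by Section 3.1.

Hence $\|J-I\|_{L^2\cap L^\infty}\to0$ on the whole contour.

The contour consists of boundedly many circles, segments, rays and parabolic arcs, together with the Airy circle. Its Carleson constant is bounded, and so is the $L^2$ norm of its Cauchy operator. The singular integral equation for $R$ gives $R=I+o(1)$, uniformly at distance at least $c$ from the contour.

Repeating the argument with $2\Lambda_n$ covers the points where $\Sigma_2$ and $\Sigma_3$ cross $|\zeta|=\Lambda_n$. The normalization at infinity is the same in both constructions. On $\Sigma_2\cup\Sigma_3$, the vector $\mathbf f$ is the first column of $RP$, and both claims follow. ∎

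## 4. Proof of Theorem 1.1

### 4.1 Proof of Theorem 1.1(a)

Evaluate the $\lambda$-integral in (2.4) by (2.3). Open the $\mu$-contour to the line $\Re\mu=-\epsilon^{-2}$, oriented upward. This is allowed because $1/\Delta$ decays like $e^{-\pi\Im z}$, while $\chi$ grows at most like $e^{C\epsilon|z|}$. We obtain
$$\widetilde K_{s,t}(x,y)=\sum_jm_j\int\frac{d\mu}{2\pi i}\,\frac{\det(\mathbf f(\mu),\mathbf h(\lambda_j))}{\lambda_j-\mu}\,e^{\frac{(s-T/2)\lambda_j-(t-T/2)\mu}{2n}}\chi(x,\lambda_j)\chi(y,\mu).\tag{4.1}$$

Let $\mathcal I(u)=\psi(u)+(T/4-t^c/2)u^2$. From $\int_0^\infty\log(1-u^2/r^2)\,dr=-i\pi u$ and (A.2),
$$\mathcal I(u)-\mathcal I(0)=-\int_a^\infty\Big[\log\Big(1-\frac{u^2}{r^2}\Big)+\frac{u^2}{r^2}\Big](1-\varrho(r))\,dr=\frac\gamma4u^4+O(u^6).\tag{4.2}$$
All Taylor coefficients in (4.2) are nonnegative. Thus $\mathcal I(a)>\mathcal I(0)=\psi(0)>0$. Since $\psi(a)=0$, this gives $t^c<T/2$. For $u\ge a$ we have $(T/4-t^c/2)u^2=\mathcal I(a)u^2/a^2$. Hence, for all $u\ge0$,
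$$|\Re\psi(u)|+(T/4-t^c/2)u^2\ge\mathcal I(0)+c\min(u^4,u^2).\tag{4.3}$$

On the line write $u^2=-e_n+ix$, where $e_n=(n\epsilon)^{-2}=O(n^{-1/2})$. The real part of (4.2) is then
$$\int_a^\infty\Big[\frac{e_n}{r^2}-\log\Big(1+\frac{e_n}{r^2}\Big)-\frac12\log\Big(1+\frac{x^2}{(r^2+e_n)^2}\Big)\Big](1-\varrho)\,dr\le\frac Cn-c\min(|u|^4,|u|).\tag{4.4}$$

Insert the scaled variables in (4.1) and apply Proposition 3.2. By (2.2), the space and time offsets contribute at most $e^{C(1+|\zeta|^2)}$ in the sum and $e^{C|\zeta|}$ in the integral. So (4.3) and (4.4) show that the part with $u_j>\delta/2$ or $|u|>\delta/2$ is exponentially small. They also give an integrable majorant for the rest.

Put $v=\epsilon^2\lambda_j$ and $w=\epsilon^2\mu$. By (2.1), $\epsilon^{2\nu+1}\sum_jm_j$ becomes $\frac12\int_0^\infty v^\alpha dv$. By (4.2), $n\mathcal I(u)-n\mathcal I(u_j)\to(w^2-v^2)/4$. Together with (2.2), this gives (1.2). ∎

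### 4.2 Proof of Theorem 1.1(b)

Put $v=\epsilon^2\lambda$ and $w=\epsilon^2\mu$ in (2.4), and multiply by $\epsilon$. By Proposition 3.4 and (2.2), the total power of $\epsilon$ is $1-2-2\alpha+2\nu=0$. The constant is $\pi/(2\pi i)^2=-1/4\pi$. So the integrand converges to that of (1.4).

On the contours $|v-w|\ge c$. By (3.3) and its reflection, for large $n$ the integrand is at most $C(\xi\eta)^\nu e^{-|v|-|w|}$. Dominated convergence finishes the proof. ∎

## 5. Bessel bridges on the half-line and proof of Theorem 1.2

The transition term is invariant under the scaling, so only $\widetilde K$ needs study. We first take $2n$ paths. They lead to a $4\times4$ problem, which splits near the origin into the Painlevé problem of Section 3.4 and a Bessel problem. We keep the notation of case (b), but now set
$$M=\pi iz^{2\alpha},\qquad G=\pi\epsilon^{-2\alpha}\widehat G(w).$$

### 5.1 Matrix orthogonal polynomials

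Let $\mathbf j$ and $\mathbf k$ be the columns formed by the value and the $x$-derivative, at $x=\pi$, of $\mathcal J(x,\lambda)$ and of $\sqrt x(-iz)^\alpha K_\alpha(-izx)$ respectively. Here $K_\alpha$ is the Macdonald function. Standard Bessel identities give
$$\det(\mathbf k,\mathbf j)=1,\qquad\mathbf k_+-\mathbf k_-=M\mathbf j\quad(\lambda>0).$$
By Bessel's equation, the derivatives $\partial_x^k\mathcal J(\pi,\lambda)$ with $k<2n$ span the functions $\mathsf p(\lambda)\mathbf j(\lambda)$, where $\mathsf p$ is a row of two polynomials of degree less than $n$.

The ratio of the entries of $\mathbf j$ is not rational. So the weight $\mathsf W=\frac12\lambda^\alpha e^{-T\lambda/2n}\,\mathbf j\mathbf j^{\mathsf T}$ on $(0,\infty)$ has monic $2\times2$ orthogonal polynomials $\mathsf P_j$, with positive definite norms $h_j$. Put
$$\mathbf P=\binom{\mathsf P_n}{h_{n-1}^{-1}\mathsf P_{n-1}},\qquad\mathbf C(\lambda)=\int_0^\infty\frac{\mathbf P(\mu)\mathsf W(\mu)}{\lambda-\mu}\,d\mu,\qquad\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathbb J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$
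Then $Y=(\mathbf P,\mathbf C)=(I+O(1/\lambda))(\lambda^nI\oplus\lambda^{-n}I)$. Liouville's theorem gives $Y\mathbb JY^{\mathsf T}=\mathbb J$, so $Y$ is symplectic.

With $\widetilde P=e^{-T\lambda/4n}\mathbf P$ and $\widetilde C=e^{T\lambda/4n}\mathbf C\mathsf J$, define
$$\mathbf f_1=(\widetilde C-\widetilde P)\mathbf k,\qquad\mathbf h_1=-\widetilde C\mathbf j,\qquad\mathbf f_2=-\widetilde C\mathbf k,\qquad\mathbf h_2=(\widetilde P+\widetilde C)\mathbf j,\qquad\mathbf f=\mathbf f_1+\mathbf f_2.$$
Since $\mathbf f=-\widetilde P\mathbf k$, formula (1.1) and the proof of Proposition 2.1 show that (2.4) holds for this model, with $\chi$ replaced by $\mathcal J$ and the determinant replaced by $\mathbf f(\lambda)^{\mathsf T}\mathbb J\mathbf f(\mu)$.

The jump $\widetilde C_+-\widetilde C_-=-M\widetilde P\mathbf j\mathbf j^{\mathsf T}\mathsf J$ shows that $\mathbf h_1$ and $\mathbf h_2$ have no jump, and that
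$$\mathbf f_{l,+}-\mathbf f_{l,-}=-M\mathbf h_l,\qquad l=1,2.\tag{5.1}$$
The functions $\mathbf k+G\mathbf j$ and $\widetilde C-G\widetilde P\mathbf j\mathbf j^{\mathsf T}\mathsf J$ are analytic in $\Omega_0$. Substituting them, we find that $\mathbf h_l$ and $\mathbf f_l-G\mathbf h_l$ are analytic there as well.

### 5.2 Steepest descent

For $\Im\lambda>0$, write $\mathbf f_l^-=\mathbf f_l+M\mathbf h_l$ and $\mathbf f^-=\mathbf f_1^-+\mathbf f_2^-$. Set
$$S=\begin{cases}(\mathbf f_1-G\mathbf h_1,\ \mathbf h_1,\ \mathbf f_2-G\mathbf h_2,\ \mathbf h_2)&\text{in }\Omega_0,\\(\mathbf f_1,\ \mathbf f_1^-/M,\ \mathbf f_2,\ \mathbf f_2^-/M)&\text{in }\Omega_b,\\(\mathbf f,\ \mathbf f_1^-/M,\ \mathbf f_2,\ \mathbf f^-/M)&\text{in }\Omega_v,\\Z:=(-\widetilde P\mathbf k,\,-\widetilde C\mathbf j,\,-\widetilde C\mathbf k,\,\widetilde P\mathbf j)&\text{elsewhere.}\end{cases}$$
Let $\tilde\psi=i\pi u-\phi$ and $\mathcal D=(De^{n\psi})^{\sigma_3}\oplus(De^{n\tilde\psi})^{\sigma_3}$.

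*Jumps.* If $Z=(Z_1,Z_2,Z_3,Z_4)$, then $(\mathbf f_1,\mathbf h_1,\mathbf f_2,\mathbf h_2)=(Z_1-Z_3,Z_2,Z_3,Z_4-Z_2)$. After conjugation by $\mathcal D$, the nonreal jumps outside $\Omega_0$ differ from $I$ by terms of the following sizes:

- $e^{2n\psi}$ and $e^{2\pi iz}$ on the ray bounding $\Omega_v$;
- these, $e^{-2n\phi}$ and $e^{2n\tilde\psi}$ on the ray bounding $\Omega_b$;
- $e^{-2n\phi}$ on the vertical segment at $b$.

All of them are small by Section 3.1. On $(0,b)$ the jump is the direct sum of two copies of the second matrix in (3.5). On $(b,\infty)$, if $S_-=(l_1,l_2,l_3,l_4)$, then
$$S_+=\big(-Ml_4,\ (l_1-l_3)/M,\ M(l_2-l_4),\ l_1/M\big).\tag{5.2}$$
In the two middle columns, $l_1$ and $l_4$ have relative size $e^{2n\Re\phi}$, which is exponentially small.

*Outer parametrix.* Take
$$P=\frac12\begin{pmatrix}I&I\\-\sigma_3&\sigma_3\end{pmatrix}\begin{pmatrix}\Theta_{1/2}&\Theta_{1/2}\sigma_1\\\Theta_{-1/2}&-\Theta_{-1/2}\sigma_1\end{pmatrix}\mathcal D.$$
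The jump of $\Theta_{\pm1/2}$ is $-i\sigma_1$ on $(0,b)$ and $\mp i\sigma_3$ on $(b,\infty)$. So $P$ has the jump of $S$ on $(0,b)$, and the jump (5.2) without its small terms. Since $U\sigma_1=-\sigma_3U$, for bounded $\zeta\neq0$ we have
$$P\mathcal D^{-1}\to y^{-\sigma_3/2}U\oplus y^{-\sigma_3/2}U.$$

Hankel's expansions give
$$(\mathbf k,\mathbf j)=\big(C_1+O(1/\lambda)\big)(-iz)^{-\sigma_3/2}U^{\mathsf T}(De^{i\pi z})^{\sigma_3},$$
with $C_1$ invertible. In $\Omega_v$ the same holds with $\mathbf j-\mathbf k/M$ in place of $\mathbf j$, and the extra term $\mathbf f/M$ in the second column of $S$ is negligible. Hence at infinity both $S\mathcal D^{-1}$ and $P\mathcal D^{-1}$ have the form $(\text{invertible constant}+O(1/\lambda))\,\mathcal N$. Here $\mathcal N$ has rows
$$A^{-1/2}(1,0,0,-1),\quad A^{1/2}(1,0,0,1),\quad A^{-1/2}(0,1,1,0),\quad A^{1/2}(0,1,-1,0).$$
Thus $SP^{-1}=R_\infty+O(1/\lambda)$, with $R_\infty$ invertible.

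*Parametrix at $b$.* Here the jumps split into two $2\times2$ problems. One involves columns $1,3$ above the axis and columns $2,4$ below it. The other is its reflection. After removing $M$ and the scalar factors $e^{\pm i\pi z}$, each is the Airy model problem with phase $n\phi$. We use two Airy parametrices.

*Parametrix at $0$.* The function $X=-n\tilde\psi$ is odd and analytic near $u=0$, and $X\sim2\pi y/\epsilon$ for bounded $\zeta$. Define
$$\widehat Z_B=\Big(\frac Xy\Big)^{\sigma_3/2}\begin{pmatrix}\pi^{-1/2}K_\alpha(X)&-\pi^{1/2}I_\alpha(X)\\-\pi^{-1/2}XK_\alpha'(X)&\pi^{1/2}XI_\alpha'(X)\end{pmatrix}y^{\alpha\sigma_3}.$$
It has determinant $1$. On every fixed disc, for large $n$, its columns satisfy the jump and analyticity statements of Lemma 3.3. Form $\widehat S_B$ from it as in (3.6). For $1<|\zeta|\le\Lambda$, Hankel's expansions give
$$\widehat S_B=y^{-\sigma_3/2}U\,(I+O(\epsilon))\,(y^\alpha e^{n\tilde\psi})^{\sigma_3}.$$
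For $|\zeta|<\Lambda$ put
$$P=C_0^{-1}\widehat S\,(\sqrt\pi\epsilon^{-\alpha})^{\sigma_3}\oplus\widehat S_B\,(\sqrt\pi\epsilon^{-\alpha})^{\sigma_3}.$$
By (5.1), the jumps of $S$ and $P$ in this disc differ only through the change of basis between $Z$ and $(\mathbf f_1,\mathbf h_1,\mathbf f_2,\mathbf h_2)$. This change occurs where $|\zeta|\ge1$ and $\arg\zeta\ge\vartheta$. It contributes $O(e^{-2n\Re\phi})=O(e^{-c/\epsilon})$.

All the estimates in the proof of Proposition 3.4 now apply to $R=R_\infty^{-1}SP^{-1}$. They give
$$\pi^{-1/2}\epsilon^\alpha R_\infty^{-1}\mathbf f(w/\epsilon^2)\to\binom{C_0^{-1}\mathbf F(w)}0,\tag{5.3}$$
with the same majorant.

### 5.3 Conclusion of the proof

Since $Y$ is symplectic and $\det(\mathbf k,\mathbf j)=1$, we have $Z^{\mathsf T}\mathbb JZ=\mathsf J\oplus(-\mathsf J)$. At $\zeta=2i$ we have $Z=R_\infty RP$. There $R\to I$, and $P$ is block diagonal with blocks of determinant $1$. Therefore
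$$R_\infty^{\mathsf T}\mathbb JR_\infty\to\mathsf J\oplus(-\mathsf J).$$
With (5.3), this yields
$$\pi^{-1}\epsilon^{2\alpha}\,\mathbf f(v/\epsilon^2)^{\mathsf T}\mathbb J\,\mathbf f(w/\epsilon^2)\to\det(\mathbf F(v),\mathbf F(w)).$$
The argument of Section 4.2 now proves the theorem for $2n$ paths.

For $N$ paths, with $n$ and $T$ fixed, Gram–Schmidt orthonormalization gives
$$\widetilde K^N_{s,t}(x,y)=\sum_{k<N}S_k(x,T-s)S_k(y,t),$$
with real functions $S_k$ independent of $N$. The model with $N=2n+2$ is the model for $n+1$, with all times multiplied by $1+1/n$. This does not change $\sigma$, so the two even models have the same limit. Hence, in the scaling window,
$$\epsilon\,S_{2n}(y,t)^2\le\epsilon\,\big(\widetilde K^{2n+2}-\widetilde K^{2n}\big)_{T-t,t}(y,y)=o(1)\,\eta^{2\nu}.$$
This settles $N=2n+1$. ∎

## 6. Rank 1 property and proof of Theorem 1.3

By (1.3), $\partial_\sigma F_1=qF_1-F_2$ and $\partial_\sigma F_2=wF_1-qF_2$. Hence
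$$\partial_\sigma\det(\mathbf F(v),\mathbf F(w))=(w-v)F_1(v)F_1(w).$$
So the $\sigma$-derivative of (1.4) is $-\mathcal F(\xi,s;\sigma)\mathcal F(\eta,-t;\sigma)$. This computation parallels [LW, Section 4]. To prove (1.6), it remains to show that (1.4) tends to $0$ as $\sigma\to+\infty$.

For each $\sigma$, the vector $\mathbf v=e^{-i\theta}(\Psi_{12},\Psi_{22})^{\mathsf T}$ is bounded and analytic in $\Im\zeta\ge1$. It satisfies
$$\partial_\sigma\mathbf v=\begin{pmatrix}-2i\zeta&q\\q&0\end{pmatrix}\mathbf v.$$
Let $q_*=\sup_{\sigma\ge0}|q|$. On the line $\Im\zeta=1$, Gronwall's inequality gives $|\mathbf v|\le Ce^{(2+q_*)\sigma}$ for $\sigma\ge0$. By the Phragmén–Lindelöf principle, the same bound holds in the whole half-plane. For $\Im\zeta\ge3+q_*$ we conclude that
$$|\Psi_{12}|+|\Psi_{22}|\le Ce^{-\sigma}\,|e^{4i\zeta^3/3}|.$$
Taking $c=3+q_*$ in (1.4) shows that the kernel is $O(e^{-2\sigma})$. This proves (1.6).

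For (1.7) we use the main theorem of [D], in its form for unsquared paths. It concerns $N=2n$ Bessel bridges from $2^{-1/2}$ to $2^{-1/2}$ on $[0,1]$, with variance $(1+(\tau^2-2\mathsf s)N^{-2/3})/(2N)$ per unit time. At time $\frac12-\frac\tau2N^{-1/3}$ and on the spatial scale $(2\sqrt2N^{2/3})^{-1}$, their kernel converges to $K^{\mathrm D}(x,y;\mathsf s,\tau)$, up to the conjugation factor $(x/y)^\alpha$.

That factor disappears when the symmetric transition kernel (1.1) is used. Multiplying positions by $\sqrt2\pi$ then gives the model of Theorem 1.2, with
$$\sigma=2^{2/3}(2\mathsf s-\tau^2),\qquad\xi=2^{2/3}x,\qquad\eta=2^{2/3}y,$$
and with rescaled time tending to $-2^{7/3}\tau$. In [D] the starting data enter through the first variable, so the kernel there is the transpose of ours. By (1.6), transposition changes the sign of the time. Uniqueness of limits gives (1.7), and the vanishing of $K^{\mathrm D}$ follows. ∎

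## 7. Proof of Theorem 1.4

We need a variance bound. It rests on the classical count of sign changes for totally positive kernels [Ka].

**Lemma 7.1.** *For all $t\in(0,T)$ and $r\in(0,\pi)$, the count $N_r=\#\{i:X_i(t)>r\}$ has variance at most $n/4$.*

*Proof.* It suffices to take distinct starting points $a_i$ and distinct ending points $b_j$, and then pass to the limit. By strict total positivity of diffusion kernels, $f_i=p_t(a_i,\cdot)$ and $g_j=p_{T-t}(\cdot,b_j)$ are Chebyshev systems. That is, a nontrivial real combination has at most $n-1$ zeros.

Let $\iota=1_{x<r}+w1_{x>r}$. By Andréief's identity, $\mathbb E\,w^{N_r}$ is proportional to $\det\int f_ig_j\iota$. Suppose that it vanishes at some $w\ne0$. Then there is a nontrivial complex combination $f$ of the $f_i$ such that $f\iota$ is orthogonal to all $g_j$.

For almost every angle $\vartheta$, the function $\Re(e^{i\vartheta}f\iota)$ has finitely many zeros. Being orthogonal to a Chebyshev system, it changes sign at least $n$ times. Now average over $\vartheta$. The mean number of its zeros other than $r$ is the same as for $\Re(e^{i\vartheta}f)$. It is therefore at most $n-1$, and at most $n-2$ if $f(r)=0$.

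It follows that $f(r)\neq0$, and that a sign change occurs at $r$ for almost every $\vartheta$. The proportion of such angles is $|\arg w|/\pi$, so $w<0$. Thus the generating function has only real zeros, and $N_r$ is distributed as a sum of $n$ independent Bernoulli variables. ∎

*Proof of Theorem 1.4.* By the Feynman–Kac formula, the law for $H+W$ has density $e^{-\Xi}/\mathbb Ee^{-\Xi}$ with respect to the law for $H$, where
$$\Xi=\frac1{2n}\int_0^T\sum_iW(X_i(t))\,dt,\qquad|\Xi|\le\frac T2\|W\|_\infty.$$
If $W\in C^1$, then $\sum_iW(X_i(t))=nW(0)+\int W'(r)N_r\,dr$. By Lemma 7.1 and Minkowski's inequality, the standard deviation of $\Xi$ is at most $T\|W'\|_1/(4\sqrt n)$. Uniform approximation gives $\operatorname{Var}\Xi\to0$ for every continuous $W$. Since $\Xi$ is bounded, the density tends to $1$ in $L^1$. ∎

## Appendix A. The equilibrium measure and formulas for $t^c$ and $\gamma$

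The measure below is that of Douglas and Kazakov [DK]; see also [LW1]. We verify the properties used above.

Let $\mathbf K,\mathbf E$ be the complete elliptic integrals of modulus $k\in(0,1)$, and put $\mathbf D=2\mathbf E-(1-k^2)\mathbf K$. Since $\mathbf D'=(\mathbf E-(1-k^2)\mathbf K)/k>0$, the product $2\mathbf K\mathbf D$ increases from $\pi^2/2$ to $\infty$. For $T>T_c$, define $k,a,b,u_*$ by
$$T=2\mathbf K\mathbf D,\qquad b=2/\mathbf D,\qquad a=kb,\qquad u_*^2=b^2(1-\mathbf E/\mathbf K).$$
With $\mathcal R(u)=\sqrt{(u^2-a^2)(u^2-b^2)}\sim u^2$, these choices and Legendre's relation give
$$\int_0^a\frac{u^2-u_*^2}{|\mathcal R|}\,du=0,\qquad\frac T{2\pi}\int_a^b\frac{u^2-u_*^2}{|\mathcal R|}\,du=1,\qquad T\Big(\frac{a^2+b^2}2-u_*^2\Big)=4.\tag{A.1}$$
The first identity shows that $0<u_*<a$. Set $\varrho=1$ on $[0,a]$, $\varrho=0$ on $[b,\infty)$, and
$$\varrho(u)=\frac T{2\pi}\int_u^b\frac{r^2-u_*^2}{|\mathcal R(r)|}\,dr\in(0,1)\qquad(a<u<b).$$

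Comparing jumps and limits at infinity, we find $\phi''=-\frac T2(u^2-u_*^2)/\mathcal R$. Its coefficient of $u^{-2}$ at infinity, with the third identity in (A.1), gives $\int_0^b\varrho=1$. The real part of $\phi''$ is negative on $(0,u_*)$, positive on $(u_*,a)$, zero on $(a,b)$ and negative on $(b,\infty)$. By symmetry $\Re\phi'(0)=0$, and then $\Re\phi'(a)=0$ by (A.1). The signs of $\Re\phi$ and the exponents $3/2$ stated in Section 3.1 follow.

Finally, define $t^c$ and $\gamma$ by the integrals below. The closed forms follow by expanding $\phi''$ at $0$ and comparing with (4.2):
$$t^c=2\int_a^\infty\frac{1-\varrho(r)}{r^2}\,dr=\frac{\mathbf D\,(\mathbf E-(1-k)\mathbf K)}k,\qquad\gamma=2\int_a^\infty\frac{1-\varrho(r)}{r^4}\,dr=\frac{(1+k^2)\mathbf E-(1-k^2)\mathbf K}{3a^3}.\tag{A.2}$$
By Landen's transformation, $t^c$ is the critical time of [LW].
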